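\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\V}{\mathbf V}
\newcommand{\LL}{\mathbf L}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\dn}{2^\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Countable OD sets and intermediate models\\
in homogeneous Suslin extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
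\maketitle

\begin{abstract}
Countable OD sets of reals belong to the ground model in a wide class
of homogeneous tree-forcing extensions, including those of Laver,
Mathias, Miller and Silver. This fails for the forcing associated with
a certain translation-invariant Maharam submeasure: over $\LL$ it makes
the $\Eo$-class of a random real $\Delta^1_3$ and adds no OD real.
Cohen and random forcing are the only non-minimal homogeneous Suslin
ccc forcings with a generic real whose extension is generic, for the
same forcing, over every proper intermediate model.
\end{abstract}

\section{Introduction}

A non-empty countable $\OD$ (ordinal-definable) set of reals may have
no $\OD$ element. Kanovei and Lyubetsky \cite{KLe,KLc} obtained such
sets by variants of Jensen's forcing \cite{Jen}, which are built by a
transfinite diagonalization in $\LL$. For Cohen, random, dominating and
Sacks forcing they proved the opposite \cite{KL}: countable $\OD$ sets
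of reals in the extension lie in the ground model. They suggested that
this should be so in all suitably homogeneous models. They also asked
which other simple extensions by a real satisfy their theorem, and which
satisfy the folklore lemmas on intermediate models that give its short
proof in the Cohen and random cases.

We take up both questions. A forcing is \emph{homogeneous} if, in its
complete Boolean algebra, any two conditions have extensions with
isomorphic principal ideals. Then all conditions force the same
sentences about elements of the ground universe $\V$. Our first theorem
supports the suggestion of \cite{KL}. Its terminology is recalled in
Section~\ref{trees}.

\begin{theorem}\label{t1}
Let $\PP$ be a homogeneous analytic tree forcing which preserves
$\omega_1$ and has continuous reading of names and the Laver property.
In any $\PP$-generic extension of $\V$, every countable set
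$X\subseteq\dn$ definable from parameters in $\V$ belongs to $\V$.
In particular this holds for Sacks, Silver, Miller, Laver and Mathias
forcing.
\end{theorem}

The next two theorems are the main results. The first shows that the
suggestion fails for a close relative of random forcing. A
\emph{submeasure} on an algebra of sets is a monotone subadditive
function with values in $[0,\infty)$ which vanishes at $\varnothing$.
A submeasure $\rho$ on the Borel sets is \emph{continuous}, or
\emph{Maharam}, if $A_n\downarrow\varnothing$ implies $\rho(A_n)\to0$.
We write $x=^*y$ if $x,y\in\dn$ differ at finitely many places; this is
the equivalence relation $\Eo$.

\begin{theorem}\label{t2}
There is a non-zero continuous submeasure $\rho$ on $\dn$,
arithmetically definable on clopen sets, with the following properties.
\begin{enumerate}
\item[\rm(i)] $\rho$ is translation-invariant, and every
$\Eo$-invariant Borel set is null or conull. The forcing $\PP_\rho$ by
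closed $\rho$-positive sets is Borel, homogeneous, ccc and
$\omega^\omega$-bounding.
\item[\rm(ii)] If $a$ is $\PP_\rho$-generic over $\V$, then $\V[a]$
contains a real $r$, random over $\V$, whose $\Eo$-class is definable
in $\V[a]$ from $\dn\cap\V$. No member of this class is definable in
$\V[a]$ from parameters in $\V$.
\item[\rm(iii)] If $\V=\LL$, this class is a countable lightface
$\Delta^1_3$ set with no $\OD$ element.
\end{enumerate}
\end{theorem}

One of the folklore facts used in \cite[Section 4]{KL} says that a Cohen
extension is a Cohen extension of each proper intermediate model, and
likewise for random extensions. Its analogue holds trivially for minimal
extensions. We prove that there are no further homogeneous Suslin ccc
examples. Recall that a forcing is \emph{Suslin} if its domain, order
and incompatibility relation are analytic.

\begin{theorem}\label{t3}
Let $\PP$ be a homogeneous Suslin ccc forcing with a generic real, and
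let $a$ be $\PP$-generic over $\V$. Suppose that for every real
$b\in\V[a]$, either $\V[a]=\V[b]$, or $\V[a]=\V[b][z]$ for a real $z$
which is $\PP$-generic over $\V[b]$. Then one of the following holds:
\begin{enumerate}
\item[\rm(I)] $\V[a]$ is a Cohen extension of $\V$;
\item[\rm(II)] $\V[a]$ is a random extension of $\V$;
\item[\rm(III)] $\V[b]=\V[a]$ for every real $b\in\V[a]\setminus\V$.
\end{enumerate}
\end{theorem}

The closest work to Theorem~\ref{t2} is by Horowitz and Shelah
\cite{HS}, who found a Borel ccc forcing with a unique generic real.
It is very inhomogeneous. They recover homogeneity by finite-support
iterations along dense orders, which add Cohen reals. Our submeasure
rests on Talagrand's solution \cite{Tal} of Maharam's problem, itself
based on ideas of Roberts \cite{Rob} and Farah \cite{Far}; see \cite{PV}
for an earlier variation. Sections~\ref{sub} and~\ref{exh} adapt that
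construction, with full proofs. Theorem~\ref{t3} continues Shelah's
study \cite{Sh480,Sh630} of what singles out Cohen and random forcing.
Its nearest predecessor is the theorem of Farah and Zapletal \cite{FZ}
that the Fubini property does so. Our hypothesis does not prescribe which
real is generic over an intermediate model, so no commutation of generic
reals is given in advance.

Here is the idea behind Theorem~\ref{t2}. To each $c\in\dn$ we attach an
invariant submeasure $\nu_c$ whose null ideal depends only on the
$\Eo$-class of $c$. The key point (Section~\ref{tests}) is that this
class can be read off from \emph{any} Borel image of a $\nu_c$-typical
point, provided that the map has null fibres. Moreover, the reading can
be made the same for two maps and for almost all $c$. We let $\rho$ be
the average of the $\nu_c$. Then all $\rho$-generic reals of one
extension carry the same $\Eo$-class (Section~\ref{od}).
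Theorem~\ref{t3} is proved in Sections~\ref{inter}--\ref{mah}, which use
only the general facts on submeasures from Section~\ref{exh}.

\section{Tree forcing case}\label{trees}

A \emph{tree forcing} is a set $\PP$ of perfect subtrees of
$\omega^{<\omega}$, ordered by inclusion, which contains with each $T$
its portions $T\res s=\{t\in T:t\subseteq s\text{ or }s\subseteq t\}$,
$s\in T$. Let $\dot a$ name the generic branch. \emph{Continuous reading
of names} means that if $T$ forces $\dot x\in\dn$, then some $S\le T$
forces $\dot x=f(\dot a)$ for a continuous $f:[S]\to\dn$. The
\emph{Laver property} means that if $g\in\omega^\omega$ lies in the
extension and is bounded by a function in $\V$, then there is
$\sigma\in\V$ with $g(n)\in\sigma(n)$ and $|\sigma(n)|\le n+1$ for all
$n$. The five forcings named in Theorem~\ref{t1} are well known to
satisfy its hypotheses.

The proof combines a counting argument, related to the covering results
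of Fuchs \cite{Fu}, with the narrow trees considered in \cite{Sh480}.

\begin{lemma}\label{ad}
Let $\cA$ be an analytic family of infinite subsets of $\omega$ whose
increasing enumerations are unbounded under eventual domination. Then
$\cA$ contains continuum many pairwise almost disjoint sets.
\end{lemma}

\begin{proof}
By Kechris \cite{Ke}, an unbounded analytic subset of $\omega^\omega$
contains all branches of a superperfect tree. In such a tree choose
infinitely splitting nodes $s_u$, $u\in2^{<\omega}$, one at a time, so
that $s_{u{}^\frown i}$ properly extends $s_u$ and its new entries exceed
all entries of the nodes chosen before. The ranges of the branches
$\bigcup_ns_{y\res n}$, $y\in\dn$, are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By homogeneity it is enough to show $X\subseteq\V$. Let $\dot X$ be the
name given by the definition of $X$, and suppose that $S$ forces
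$f(\dot a)\in\dot X\setminus\V$, where $f:[S]\to\dn$ is continuous. For
$T\le S$ put
$$U_T=\{u\in2^{<\omega}:\ f([S\res s])\subseteq[u]
\text{ for some }s\in T\}.$$
This is a tree without endpoints, and $T$ forces $f(\dot a)\in[U_T]$.
A binary tree in $\V$ with finitely many splitting levels has no new
branches. Hence the set $A_T$ of splitting levels of $U_T$ is infinite.
The family $\cA=\{A_T:T\le S\}$ is analytic.

Let $h\in\omega^\omega$. By the Laver property there are $T\le S$ and
sets $\sigma(n)$ of size at most $n+1$ such that $T$ forces
$f(\dot a)\res h(n)\in\sigma(n)$ for all $n$. Considering the portions of
$T$, we see that $U_T\cap2^{h(n)}\subseteq\sigma(n)$. So $A_T$ has at
most $n$ elements below $h(n)$. Thus Lemma~\ref{ad} applies, and gives
$T_\xi\le S$, $\xi<\omega_1$, with the $A_{T_\xi}$ pairwise almost
disjoint. Two of the trees $U_{T_\xi}$ then have no common new branch.

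The condition $T_\xi$ forces that $\dot X$ contains a new branch of
$U_{T_\xi}$. By homogeneity every condition does. Since $\omega_1$ is
preserved, $X$ is uncountable, a contradiction.
\end{proof}

\section{A family of submeasures}\label{sub}

Fix $c\in\dn$. We call integers $k\ge1$ \emph{levels}. A level $k$ is
\emph{active} if $k$ is odd, or $k=2j+2$ and $c(j)=1$. The construction
below differs from \cite{Tal} in two main respects: inactive levels are
omitted, and a recursion on finite intervals replaces an ultrafilter
limit.

Put $N_0=2$. For $k\ge1$ and $1\le r\le N_k$ put
$$K_k=2^kN_{k-1},\quad N_k=256K_k(16K_k)^{K_k},\quad
\theta_k=2^{2^{-k}},\quad
w_k(r)=\frac1{K_k}\Bigl(\frac{N_k}r\Bigr)^{1/K_k}.$$
Then $w_k(r)\ge w_k(N_k)=1/K_k$ and $\theta_{k+1}^2=\theta_k<2$. Also
\begin{gather}
w_k(r)<16\ \Longrightarrow\ r>256K_k,\label{many}\\
r/(2N_{k-1})\le r'\le r\ \Longrightarrow\
w_k(r')\le\theta_kw_k(r),\label{slow}
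\end{gather}
the latter because $2N_{k-1}\le2^{N_{k-1}}$.

Let $\cB_n$ be the finite algebra generated by the cylinders
$[s]\subseteq\dn$, $s\in2^n$. An \emph{interval} is a set of integers
$[m,n)$, where $m<n\le\omega$.

\begin{definition}
\begin{enumerate}
\item[(a)] A set $X\subseteq\dn$ is \emph{$k$-thin} on a finite interval
$J=[m,n)$ if for every $t\in2^m$ there is $H\in\cB_n$ (a \emph{hole})
with $H\subseteq[t]\setminus X$ and $\varphi^J_{k+1}(H)\ge1$.
\item[(b)] A \emph{piece} is a triple $\pi=(k,X,\cJ)$ such that $k$ is
an active level, $\cJ$ is a set of pairwise disjoint finite intervals,
$k<|\cJ|\le N_k$, the set $X$ is $k$-thin on each member of $\cJ$, and
$X\in\cB_h$, where $h$ is the right end of the last interval in $\cJ$.
We call $h$ the \emph{height} and $w(\pi)=w_k(|\cJ|)$ the \emph{weight}
of $\pi$. The piece \emph{lies in} $J$ if $\bigcup\cJ\subseteq J$.
\item[(c)] For a family $F$ of pieces, $w(F)$ is the sum of their weights
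and $\bigcup F$ is the union of their sets $X$. For clopen $E$, let
$\varphi^J_k(E)$ be the infimum of $16$ and of all numbers $w(F)$, where
$F$ is a finite family of pieces of levels $\ge k$ lying in $J$, and
$E\subseteq\bigcup F$.
\end{enumerate}
\end{definition}

For finite $J$ this is a recursion on $|J|$: a piece lying in $J$ has at
least two intervals, so each of them is shorter than $J$. Clause (c)
then applies to infinite $J$ too. Each $\varphi^J_k$ is a submeasure on
the clopen sets, and is translation-invariant by induction. It decreases
as $J$ grows and increases with $k$. There are only finitely many pieces
of each height. We put
$$\varphi^m_k=\varphi^{[m,\omega)}_k=\inf_n\varphi^{[m,n)}_k,\qquad
\nu=\varphi^0_1,$$
and add a subscript $c$ when necessary.

\begin{lemma}\label{loc}
\begin{enumerate}
\item[\rm(i)] Let $\pi=(k,X,\cJ)$ be a piece with $w(\pi)<16$, and let
$\cJ'\subseteq\cJ$ satisfy $|\cJ'|\ge|\cJ|/(2N_{k-1})$. There is a piece
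$(k,X',\cJ')$, the \emph{restriction} of $\pi$ to $\cJ'$, with
$X\subseteq X'$ and weight at most $\theta_kw(\pi)$.
\item[\rm(ii)] Let a finite interval $J$ be cut into $q\le N_{k-1}$
intervals $J_1,\dots,J_q$, called blocks. Let $F$ be a family of pieces
of levels $\ge k$ lying in $J$, with $w(F)<16$. There are families $F_i$
of pieces of levels $\ge k$ lying in $J_i$ which together cover
$\bigcup F$ and satisfy $\sum_iw(F_i)\le\theta_kw(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{many}, $|\cJ'|>128\cdot2^k>k$. Let $X'$ be the least
superset of $X$ in $\cB_{h'}$, where $h'$ is the new height. The holes
for intervals in $\cJ'$ belong to $\cB_{h'}$, so they miss $X'$. Now use
\eqref{slow}.

(ii) A piece in $F$ of level $j\ge k$ has $r>256K_j>2q$ intervals, and
fewer than $q$ of them fail to lie in a block. So some block contains
at least $r/(2q)\ge r/(2N_{j-1})$ of them. Restrict the piece to these.
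\end{proof}

\begin{lemma}\label{low}
If $J=[m,n)$ and $s\in2^m$, then $\varphi^J_k([s])\ge16/\theta_k>8$.
\end{lemma}

\begin{proof}
We may assume that $J$ is finite. We treat all intervals of length at
most $\ell$ by downward induction on $k$. If $k\ge\ell$, no piece of
level $\ge k$ lies in $J$, and the value is $16$.

For the inductive step let $F$ be a family of pieces of levels $\ge k$
lying in $J$, with $w(F)<16/\theta_k$. Let $p$ be the number of its
pieces of level exactly $k$. Then $p<16K_k$, and each of these pieces has
more than $16p$ intervals by \eqref{many}. We select $16$ intervals from
each of them, so that all selected intervals are pairwise disjoint.
To do this, take the piece whose sixteenth interval ends first, select
its first sixteen intervals, delete the first sixteen intervals of the
other pieces, and repeat with those pieces.

The selected intervals and the gaps between them cut $J$ into at most
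$32p+1\le N_k$ blocks $J_i$. Apply Lemma~\ref{loc}(ii) to the pieces of
levels $\ge k+1$. We get families $F_i$ with
$$\sum\nolimits_iw(F_i)<16\theta_{k+1}/\theta_k=16/\theta_{k+1}.$$
Fewer than $16$ blocks have $w(F_i)\ge1$. So for each piece of level $k$
we can reserve one of its selected intervals $J_i$ with $w(F_i)<1$.

Now extend $s$ through the blocks from left to right. Suppose that $t$
has been built up to the beginning of $J_i$. If $J_i$ is reserved for a
piece, $F_i$ does not cover the hole of this piece in $[t]$. Otherwise
$F_i$ does not cover $[t]$, by the inductive hypothesis. In either case
we can extend $t$ to the end of $J_i$ so that the new cylinder misses
$\bigcup F_i$ and, in the first case, lies in the hole. The final
cylinder misses $\bigcup F$.
\end{proof}

\begin{lemma}\label{comp}
For all $k,m$ we have $\nu\le\varphi^m_k$, and there is $\delta>0$ such
that $\nu(E)<\delta$ implies $\varphi^m_k(E)\le2\nu(E)$.
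\end{lemma}

\begin{proof}
The first claim is immediate. Let $j=\max(k,m)$ and $\delta=1/K_j$.
A piece of weight less than $\delta$ has level greater than $j$, and has
more than $2m$ intervals. At most $m$ of them begin below $m$. Restrict
the piece to the others.
\end{proof}

\section{Extension to Borel sets}\label{exh}

A submeasure $\psi$ is \emph{exhaustive} if $\psi(E_i)\to0$ whenever the
$E_i$ are pairwise disjoint. The next two proofs follow Farah's argument
as presented in \cite[Section 3]{Tal}.

\begin{lemma}\label{cov}
Let $E_0\subseteq E_1\subseteq\cdots$ be clopen sets with
$\varphi^m_k(E_i)<1$, and let $\eta>0$. There is a clopen $Y$ such that
$\varphi^m_k(Y)\le2$ and $\varphi^m_k(E_i\setminus Y)\le\eta$ for all $i$.
\end{lemma}

\begin{proof}
Let $F_i$ witness $\varphi^m_k(E_i)<1$. If $\pi\in F_i$ has $r$
intervals, let $\pi^-$ be its restriction to the first $\lceil r/2\rceil$
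of them and $\pi^+$ its restriction to the rest. Both have weight at most
$2w(\pi)$. Put $F_i^-=\{\pi^-:\pi\in F_i\}$. There are countably many
pieces, so after passing to a subsequence we may assume that each piece
belongs to almost all or to only finitely many $F_i^-$. Let $F$ consist
of the pieces of the first kind. Then $w(F)\le2$.

We claim that $F$ covers each $E_i$. Let $z\in E_i\in\cB_n$, let
$t=z\res n$, and let $i'\ge i$. If $\pi\in F_{i'}$ and $\pi^-$ has height
at least $n$, then $\pi^+$ lies in $[n,\omega)$. By Lemma~\ref{low} such
pieces $\pi$ do not cover $[t]$. Hence some member of $F_{i'}^-$ of
height less than $n$ meets $[t]$, and therefore covers $z$. There are
finitely many pieces of height less than $n$, so one of them serves for
infinitely many $i'$. It belongs to $F$, which proves the claim.

By compactness each $E_i$ is covered by a finite part of $F$. Take
$Y=\bigcup F'$, where $F'\subseteq F$ is finite and
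$w(F\setminus F')\le\eta$.
\end{proof}

\begin{lemma}
The submeasures $\nu$ and $\varphi^m_k$ are exhaustive.
\end{lemma}

\begin{proof}
By Lemma~\ref{comp} it suffices to consider $\nu$. Fix disjoint clopen
sets $E_i$, an odd $k$, and $\eta>0$. We claim that for each $m$ there
are $n>m$ and a set $X\in\cB_n$, $k$-thin on $[m,n)$, such that
$\nu(E_i\setminus X)\le\eta$ for almost all $i$.

For $t\in2^m$ consider the sets $[t]\cap(E_0\cup\dots\cup E_i)$. If one
of them has $\varphi^m_{k+1}$-value at least $1$, call it $H_t$; it
misses almost all $E_i$. Otherwise apply Lemma~\ref{cov} to them, with
$k+1$ and $2^{-m}\eta$, and put $H_t=[t]\setminus Y$. Then
$\varphi^m_{k+1}(H_t)>6$ by Lemma~\ref{low}, and
$\nu(E_i\cap H_t)\le2^{-m}\eta$ for all $i$. The claim holds for
$X=\dn\setminus\bigcup_tH_t$ and any $n>m$ with all $H_t\in\cB_n$,
because $\varphi^{[m,n)}_{k+1}\ge\varphi^m_{k+1}$.

Apply the claim on $N_k$ consecutive intervals and intersect the
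resulting sets. This gives a piece of weight $1/K_k$. Thus
$\limsup_i\nu(E_i)\le1/K_k+N_k\eta$. Let $\eta\to0$, and then
$k\to\infty$.
\end{proof}

The following lemma is standard.

\begin{lemma}\label{ext}
An exhaustive submeasure $\psi$ on the clopen sets has a unique extension
to a continuous submeasure on the Borel sets. It is given, for open $G$
and Borel $A$, by
$$\psi(G)=\sup\{\psi(E):E\subseteq G\text{ clopen}\},\qquad
\psi(A)=\inf\{\psi(G):G\supseteq A\text{ open}\}.$$
For Borel $A$ and $\eta>0$ there are a clopen $E$ and a compact
$K\subseteq A$ with $\psi(A\sd E)<\eta$ and $\psi(A\setminus K)<\eta$.
\end{lemma}

\begin{proof}
By compactness, the formulas define a function which is countably
subadditive on open sets, and hence on all sets. By exhaustivity every
open $G$ has a clopen subset $E$ with $\psi(G\setminus E)<\eta$. It
follows that the sets approximable by clopen sets form a
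$\sigma$-algebra. If $A\sd E$ is contained in an open $G$ with
$\psi(G)<\eta$, we may take $K=E\setminus G$.

If $A_n\downarrow\varnothing$, choose compact $K_n\subseteq A_n$ with
$\psi(A_n\setminus K_n)<2^{-n}\eta$. Some $K_0\cap\dots\cap K_n$ is
empty, and then $\psi(A_n)<2\eta$. So $\psi$ is continuous. Uniqueness
follows from the monotone class theorem.
\end{proof}

We freely use the following facts on a continuous submeasure $\psi$,
which are proved as for measures. It is exhaustive and countably
subadditive, so the Borel--Cantelli lemma holds. We have
$\psi(\limsup A_n)\ge\limsup\psi(A_n)$. If points are null, then
$\max_{s\in2^n}\psi([s])\to0$. Forcing with $\psi$-positive Borel sets
is ccc and $\omega^\omega$-bounding. A real is generic for it over a
model if and only if it avoids all null Borel sets coded there, and every
real of the extension is the image of the generic real under a Borel map
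coded there.

We extend $\nu_c$ and all $\varphi^m_{k,c}$ to Borel sets. By the
formulas above, Lemma~\ref{comp} remains true. In particular, for a
fixed $c$ all these submeasures have the same null sets.

\begin{proposition}\label{nu}
\begin{enumerate}
\item[\rm(i)] $\nu_c$ is translation-invariant, $\nu_c(\dn)>8$, and
points are $\nu_c$-null.
\item[\rm(ii)] If $c=^*c'$, then $\nu_c$ and $\nu_{c'}$ have the same
null sets.
\item[\rm(iii)] Every $\Eo$-invariant Borel set is $\nu_c$-null or
$\nu_c$-conull.
\item[\rm(iv)] If $A\subseteq\dn\times\dn$ is Borel, then
$(c,x)\mapsto\varphi^m_{k,c}(A_x)$ is a Borel function.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We know the first two claims. All points have the same submeasure,
which is $0$ by exhaustivity.

(ii) For some $k$, the reals $c$ and $c'$ activate the same levels
$\ge k$. By induction they have the same pieces of these levels. Hence
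$\varphi^0_{k,c}=\varphi^0_{k,c'}$.

(iii) Call a set $A$ \emph{large at} $(k,m)$ if
$\varphi^m_{k+1}([t]\cap A)>4$ for all $t\in2^m$. If $A$ is invariant,
this value does not depend on $t$. So by Lemma~\ref{low}, either $A$ or
its complement is large at $(k,m)$. Passing to the complement if
necessary, we may assume that there are infinitely many odd $k$ for which
$A$ is large at $(k,m)$ for infinitely many $m$.

Fix such a $k$ and $\eta\in(0,1)$. Among these $m$ choose
$m_0<\dots<m_{N_k}$, together with sets $E_l\in\cB_{m_l}$ such that
$\varphi^{m_{l-1}}_{k+1}(A\sd E_l)<\eta$ for $1\le l\le N_k$. The
complement of $\bigcup_lE_l$ is $k$-thin on each $[m_{l-1},m_l)$, with
holes $[t]\cap E_l$. Hence $\nu_c(\dn\setminus A)\le1/K_k+N_k\eta$, and
$A$ is conull.

(iv) For clopen $E$, the value $\varphi^{[m,n)}_{k,c}(E)$ depends on
finitely many digits of $c$. This gives the claim for clopen $A$.
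By continuity, the sets $A$ satisfying it form a monotone class.
\end{proof}

\section{Reading the parameter}\label{tests}

Call $E\in\cB_n$ \emph{$k$-balanced} on $J=[m,n)$ if for all $t\in2^m$,
$$\varphi^J_{k+1}([t]\cap E)\ge2\quad\text{and}\quad
\varphi^J_{k+1}([t]\setminus E)\ge2.$$
Let $L_k=N_{k-1}N_k$. Divide $\{1,\dots,L_k\}$ into $N_{k-1}$ consecutive
\emph{groups} $\Gamma$ of size $N_k$, and put
$$Q_k(E_1,\dots,E_{L_k})=\bigcup_\Gamma\bigcap_{l\in\Gamma}E_l.$$

\begin{lemma}\label{test}
Let $k=2j+2$ and $m_0<\dots<m_{L_k}$. Let $E_l$ be $k$-balanced on
$[m_{l-1},m_l)$ for $1\le l\le L_k$, and put $Q=Q_k(E_1,\dots,E_{L_k})$.
If $c(j)=1$, then $\nu_c(Q)\le2^{-k}$. If $c(j)=0$, then
$\nu_c(\dn\setminus Q)\le2^{-k}$.
\end{lemma}

\begin{proof}
Write $E_\Gamma=\bigcap_{l\in\Gamma}E_l$. Suppose that $c(j)=1$, so that
$k$ is active. The set $E_\Gamma$ is $k$-thin on the $N_k$ intervals of
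its group, with holes $[t]\setminus E_l$. Hence
$\nu_c(Q)\le N_{k-1}/K_k=2^{-k}$.

Suppose that $c(j)=0$. Let $J=[m,n)$ be the union of the intervals of a
group $\Gamma$, and let $t\in2^m$. We claim that
$\varphi^J_k([t]\cap E_\Gamma)\ge1$. Let $F$ be a family of pieces of
levels $\ge k$ lying in $J$, with $w(F)<1$. Since $k$ is inactive, all
these levels are at least $k+1$. So Lemma~\ref{loc}(ii) distributes $F$
over the $N_k$ intervals of the group, giving families $F_l$ with
$w(F_l)<2$. As $E_l$ is balanced, $F_l$ covers no set $[t']\cap E_l$ with
$t'\in2^{m_{l-1}}$. We can therefore extend $t$ through these intervals,
entering each $E_l$ and avoiding each $\bigcup F_l$. This proves the
claim.

Thus $\dn\setminus Q$ is $(k-1)$-thin on $N_{k-1}$ intervals. The level
$k-1$ is odd, hence active, and so
$\nu_c(\dn\setminus Q)\le1/K_{k-1}\le2^{-k}$.
\end{proof}

\begin{corollary}\label{tau}
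There is a recursive map $\tau:\dn\to\dn$ such that, for every $c$, we
have $\tau(u)=^*c$ for $\nu_c$-almost all $u$.
\end{corollary}

\begin{proof}
No piece lies in an interval of length $1$. So $E_l=\{u:u(l-1)=1\}$ is
$k$-balanced on $[l-1,l)$ for all $k$ and $c$. Let $\tau(u)(j)=0$ if and
only if $u\in Q_k(E_1,\dots,E_{L_k})$, where $k=2j+2$. Apply
Lemma~\ref{test} and the Borel--Cantelli lemma.
\end{proof}

To read $c$ from an arbitrary image of $u$, we need balanced sets which
depend only on that image. They will be chosen at random. The next lemma
is a weak form of Talagrand's inequality for control by several points
\cite[Section 3.1]{TalC}; we give a direct proof.

\begin{lemma}\label{rand}
Let $\psi$ be a submeasure on the subsets of a finite set $S$, with
$\psi(S)\ge8$ and $\psi(\{s\})\le\delta$ for all $s\in S$. The proportion
of sets $B\subseteq S$ with $\psi(B)\le2$ is at most $2^{-2/(3\delta)}$.
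\end{lemma}

\begin{proof}
Let $\cA$ be the family of these sets and $\alpha>0$ its proportion.
We build three sets $B_1,B_2,B_3$, deciding one point at a time. Let
$d_i$ be the proportion of members of $\cA$ among the sets that agree
with the decisions made so far for $B_i$. Initially
$d_1d_2d_3=\alpha^3$. Let $p_i$ be the fraction of these members of $\cA$
which contain the next point $s$. Putting $s$ into $B_i$ multiplies $d_i$
by $2p_i$, and leaving it out multiplies $d_i$ by $2(1-p_i)$. Let
$p=p_{i_0}=\max_ip_i$.

If $p\ge1/2$, put $s$ into $B_{i_0}$ and make the better choice for each
of the other two sets. If $1/4\le p<1/2$, put $s$ into $B_{i_0}$ only,
and note that $8p(1-p)^2\ge1$. In both cases $d_1d_2d_3$ does not
decrease. If $p<1/4$, leave $s$ out of all three sets; then $d_1d_2d_3$
at least doubles.

At the end all $d_i$ are positive, hence equal to $1$, and
$B_i\in\cA$. If $n$ points are left uncovered, then $2^n\alpha^3\le1$
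and $8\le6+n\delta$. The bound follows.
\end{proof}

Let $\lambda$ be the usual probability measure on $\dn$, and $\one$ the
sequence with constant value $1$.

\begin{lemma}[the key lemma]\label{key}
Let $(c,u)\mapsto f^i_c(u)$, $i=0,1$, be Borel maps from $\dn\times\dn$
to $\dn$ such that all fibres of each $f^i_c$ are $\nu_c$-null. Let $\mu$
be a Borel probability measure on $\dn$. There is a continuous map
$T:\dn\to\dn$ such that
\begin{enumerate}
\item[\rm(i)] for $\lambda$-almost all $c$ and for $i=0,1$, we have
$T(f^i_c(u))=^*c$ for $\nu_c$-almost all $u$;
\item[\rm(ii)] $T(x)=^*\one$ for $\mu$-almost all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$, and put $k=2j+2$ and $\eta=2^{-k}/L_k$. We choose integers
$0=m_0<\dots<m_{L_k}$ and clopen sets $B_1,\dots,B_{L_k}$ so that, for
each $l$, the following holds for all $c$ outside a set of
$\lambda$-measure less than $\eta$:
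\begin{quote}
$(*)_l$\quad for $i=0,1$ there is a set $E$, $k$-balanced on
$[m_{l-1},m_l)$ with respect to $c$, such that
$\nu_c\bigl(E\sd(f^i_c)^{-1}(B_l)\bigr)<\eta$.
\end{quote}

Suppose that $m=m_{l-1}$ is chosen. For $c\in\dn$, $i<2$ and $t\in2^m$
put
$$\psi_{c,i,t}(B)=\varphi^m_{k+1,c}\bigl([t]\cap(f^i_c)^{-1}(B)\bigr).$$
This is a continuous submeasure. Its total value exceeds $8$, and it
vanishes on points. Hence $\max_{s\in2^n}\psi_{c,i,t}([s])\to0$ as
$n\to\infty$. Call $B$ \emph{good for} $c$ if both $B$ and its complement
have $\psi_{c,i,t}$-value greater than $2$, for all $i$ and $t$. This is
a Borel condition on $c$, by Proposition~\ref{nu}(iv). By
Lemma~\ref{rand}, for each $c$ the proportion of sets $B\in\cB_n$ which
are good for $c$ tends to $1$. By dominated convergence and averaging,
some clopen $B$ is good for all $c$ outside a set of measure less than
$\eta$.

Let $B$ be good for $c$. If a clopen set $E$ is sufficiently close to
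$(f^i_c)^{-1}(B)$ with respect to $\varphi^m_{k+1,c}$, then
$\nu_c(E\sd(f^i_c)^{-1}(B))<\eta$, and $E$ is $k$-balanced on $[m,n)$
for all large $n$. Therefore $m_l$ can be taken so large that $(*)_l$
holds for $B_l=B$ outside a set of measure less than $\eta$.

The complement of $B$ serves equally well. Let $D$ be the intersection
of the sets chosen earlier in the group of $l$ (so $D=\dn$ if there are
none). Of $B$ and its complement, let $B_l$ be one with
$\mu(B_l\cap D)\le\mu(D)/2$. This completes the construction.

Put $R_j=Q_k(B_1,\dots,B_{L_k})$. Then
$\mu(R_j)\le N_{k-1}2^{-N_k}\le2^{-k}$. Let $T(x)(j)=0$ if and only if
$x\in R_j$. For all $c$ outside a set of measure at most $2^{-k}$, all
the conditions $(*)_l$ hold. For such $c$, Lemma~\ref{test} gives
$$\nu_c\{u:T(f^i_c(u))(j)\ne c(j)\}\le2^{-k}+L_k\eta=2^{1-k}.$$
Both claims now follow from the Borel--Cantelli lemma, applied to
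$\lambda$, to $\nu_c$ and to $\mu$.
\end{proof}

\section{The countable OD set}\label{od}

For Borel $A\subseteq\dn$ define
$$\rho(A)=\int\nu_c(A)\,d\lambda(c).$$
By Proposition~\ref{nu} and dominated convergence, $\rho$ is a non-zero
translation-invariant continuous submeasure. For clopen $E$, the value
$\rho(E)$ is the infimum over $n$ of the finite averages
$\int\varphi^{[0,n)}_{1,c}(E)\,d\lambda(c)$. So $\rho$ is arithmetically
definable on clopen sets. By Lemma~\ref{ext}, the set of trees coding
positive closed sets is then arithmetical, and so are their order and
compatibility. These closed sets are dense among the positive Borel sets.

\begin{proof}[Proof of Theorem~\ref{t2}(i)]
Let $A$ be an $\Eo$-invariant Borel set. By Proposition~\ref{nu}(ii),
the Borel set $\{c:\nu_c(A)=0\}$ is $\Eo$-invariant, so it has measure
$0$ or $1$. In the second case $A$ is $\rho$-null. In the first case $A$
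is $\rho$-conull, by Proposition~\ref{nu}(iii). Thus the
$\Eo$-saturation of any positive set is conull. It follows that any two
positive sets have positive subsets which are translates of each other,
and $\PP_\rho$ is homogeneous. It is ccc and bounding because $\rho$ is
continuous.
\end{proof}

\begin{lemma}\label{same}
If $a$ and $a'\in\V[a]$ are both $\PP_\rho$-generic over $\V$, then
$\tau(a')=^*\tau(a)$.
\end{lemma}

\begin{proof}
Let $a'=f(a)$, where $f$ is a Borel map coded in $\V$. Work in $\V$. The
set
$$S=\{(c,x):\nu_c(f^{-1}\{x\})>0\}$$
is Borel by Proposition~\ref{nu}(iv), and its sections $S_c$ are
countable. By the Luzin--Novikov theorem, $S$ is covered by the graphs of
Borel maps $g_n:\dn\to\dn$, $n<\omega$. Put
$\mu=\sum_n2^{-n-1}(g_n)_*\lambda$ and
$$f^0_c(u)=u,\qquad
f^1_c(u)=\begin{cases}u&\text{if }f(u)\in S_c,\\
f(u)&\text{otherwise.}\end{cases}$$
These maps have $\nu_c$-null fibres. Let $T$ be given by
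Lemma~\ref{key}.

For $\lambda$-almost all $c$ we have $c\ne^*\one$, and $T(x)=^*\one$ for
all $x\in S_c$. Moreover, for $\nu_c$-almost all $u$, the reals
$\tau(u)$, $T(u)$ and $T(f^1_c(u))$ are $\Eo$-equivalent to $c$. Hence
the Borel sets
\begin{align*}
A'&=\{u:\ T(u)=^*\tau(u)\text{ and }T(u)\ne^*\one\},\\
A&=\{u:\ T(f(u))=^*\tau(u)\text{ or }T(f(u))=^*\one\}
\end{align*}
are $\rho$-conull. By genericity, $a'\in A'$ and $a\in A$. The first fact
excludes $T(f(a))=^*\one$. Therefore
$\tau(a')=^*T(a')=T(f(a))=^*\tau(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(ii),(iii)]
Put $r=\tau(a)$. If $N$ is a $\lambda$-null Borel set, then so is its
$\Eo$-saturation, and $\rho(\tau^{-1}(N))=0$ by Corollary~\ref{tau}.
Thus $r$ is random over $\V$.

Let $G$ be the set of all reals in $\V[a]$ which avoid every $\rho$-null
$G_\delta$ set coded in $\V$. These are exactly the $\PP_\rho$-generic
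reals of $\V[a]$. By Lemma~\ref{same}, the following holds in $\V[a]$:
$$y=^*r\ \Longleftrightarrow\ \exists u\in G\ (\tau(u)=^*y)\
\Longleftrightarrow\ \forall u\in G\ (\tau(u)=^*y).$$
So the class of $r$ is definable from $\dn\cap\V$. It is disjoint from
$\V$, whereas by homogeneity every real definable from parameters in $\V$
belongs to $\V$. If $\V=\LL$, then $G$ is $\Pi^1_2$, and the two displayed
definitions are $\Sigma^1_3$ and $\Pi^1_3$ respectively.
\end{proof}

The class of $r$ is neither $\Sigma^1_2$ nor $\Pi^1_2$. Otherwise, by
Shoenfield absoluteness, it would be $\OD$ in the random extension
$\LL[r]$, contrary to \cite{KL}.

\section{Intermediate models: preliminaries}\label{inter}

From now on $\PP$ and $a$ are as in Theorem~\ref{t3}. That $\PP$ has a
\emph{generic real} means that a name $\dot a$ for an element of $\dn$ is
fixed, given by countably many maximal antichains, and that $\PP$ forces
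$\V[\dot G]=\V[\dot a]$. We may assume that $a\notin\V$. Then $\PP$ is
atomless, by homogeneity.

By a \emph{model} we mean a generic extension, possibly trivial, either
of $\V$ or of a \emph{small model}. The latter is the transitive collapse
of a countable elementary submodel of a sufficiently correct rank initial
segment of $\V$, containing the parameters at hand. We use the basic
absoluteness results of Judah and Shelah \cite{JS}, see also
\cite[3.6]{BJ}: $\PP$ is ccc in every model, and a maximal antichain of
$\PP$ in a model remains maximal in all larger models. So generic filters
restrict to generic filters over smaller models.

Let $I$ be the $\sigma$-ideal of Borel sets $B$ such that $\PP$ forces
$\dot a\notin B$. By the above, the statement $B\in I$ is absolute between
models. Let $\BB$ be the ccc forcing by Borel sets not in $I$, as computed
in the model at hand. In $\V$ it is equivalent to $\PP$. A real is
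\emph{generic} (or $\PP$-generic) over a model $W$ if it avoids all sets
in $I$ coded in $W$, that is, if it is $\BB$-generic over $W$. Cohen
forcing is denoted by $\CC$.

Call a property of reals, with real parameters in $\V$,
\emph{persistent} if it passes from each model to all larger ones.
\begin{quote}
\emph{Reflection.} If some generic extension of $\V$ contains a real with
a persistent property, then so does $\V$.
\end{quote}
Indeed, by elementarity such a real exists in an extension $M[g]$ of a
small model, and we can take $g\in\V$.

\begin{lemma}\label{lose}
If $x\notin\V$ is a real and $z$ is generic over $\V[x]$, then
$x\notin\V[z]$.
\end{lemma}

\begin{proof}
Otherwise $x=h(z)$ for a Borel map $h$ coded in $\V$. In $\V$ only
countably many reals $y$ satisfy $h^{-1}\{y\}\notin I$. By reflection, no
generic extension has any others. But $h^{-1}\{x\}$ is coded in $\V[x]$
and contains $z$, so it is not in $I$. Hence $x\in\V$.
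\end{proof}

We use the following dichotomy, which Veli\v ckovi\'c \cite{Ve} derived
from a theorem of Shelah \cite{Sh480}: \emph{an atomless Suslin ccc
forcing either adds a Cohen real, or its complete Boolean algebra carries
a strictly positive continuous submeasure.} The next two sections treat
the two cases.

\section{Cohen case}

Suppose that $\PP$ adds a Cohen real. By homogeneity, there is a Borel
map $\gamma$ coded in $\V$ such that $\gamma^{-1}(C)\in I$ for all closed
nowhere dense $C$. By reflection this remains true in all generic
extensions. So $\gamma$ sends reals generic over any of them to Cohen
reals over it.

The first lemma turns the symmetry between two Cohen reals into a
symmetry between two generic reals.

\begin{lemma}\label{double}
Let $c$ be Cohen over $\V$, let $z$ be generic over $\V[c]$, and suppose
that $\V[c,z]$ contains a real generic over $\V[z]$. Then some generic
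extension of $\V$ contains reals $w_0,w_1$ such that $w_0$ is generic over
$\V[w_1]$ and $w_1$ is generic over $\V[w_0]$.
\end{lemma}

\begin{proof}
There are a condition $(s,\dot Z)\in\CC*\dot\BB$ and a name $\dot w$ such
that $(s,\dot Z)$ forces $\dot w$ to be generic over $\V[\dot z]$. By the
ccc we may take these names to be hereditarily countable. Write $Z_c$ and
$w(c,z)$ for their interpretations.

We claim that if $(c_0,c_1)$ is a Cohen pair over $\V$, $s\subseteq c_0$,
and $z\in Z_{c_0}$ is generic over $\V[c_0,c_1]$, then $w(c_0,z)$ is
generic over $\V[c_1,z]$. Otherwise the failure of this is forced by a
condition $(s_0,s_1,\dot Y)\in(\CC\times\CC)*\dot\BB$, where
$s\subseteq s_0$ and $\dot Y$ is forced to be a subset of $Z_{\dot c_0}$.
Take a small model $M$ containing all these objects. Choose
$c_1\supseteq s_1$ \emph{in $\V$} and Cohen over $M$. Next choose
$c_0\supseteq s_0$ Cohen over $\V$. The set $Y_{c_0,c_1}$ is not in $I$,
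by absoluteness, so we can choose $z\in Y_{c_0,c_1}$ generic over
$\V[c_0]$. The triple $(c_0,c_1,z)$ is generic over $M$. Hence
$w(c_0,z)$ belongs to a set in $I$ coded in $M[c_1,z]\subseteq\V[z]$.
Since $z\in Z_{c_0}$, this contradicts the choice of $(s,\dot Z)$. The
claim is proved.

Now add $\omega_1$ Cohen reals extending $s$. By the ccc of $\BB$ in this
extension, two of them, say $c_0$ and $c_1$, satisfy
$Z_{c_0}\cap Z_{c_1}\notin I$. Let $z$ in this intersection be generic
over $\V[c_0,c_1]$, and put $w_i=w(c_i,z)\in\V[c_i,z]$. The claim applies
to both $(c_0,c_1)$ and $(c_1,c_0)$. So each $w_i$ is generic over
$\V[c_{1-i},z]$, which contains $w_{1-i}$.
\end{proof}

The next lemma is a form of Shelah's theorem \cite{Sh630} that Cohen
forcing commutes with no other Suslin ccc forcing. We include a proof.

\begin{lemma}\label{commute}
Suppose that in some generic extension of $\V$ there are reals $w,d$ such
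that $d$ is Cohen over $\V[w]$ and $w$ is generic over $\V[d]$. Then
$\V[a]$ is a Cohen extension of $\V$.
\end{lemma}

\begin{proof}
Let $M$ be a small model and
$\mathbb D=\mathrm{Col}(\omega,2^{\aleph_0})^M$. In $\V$ the forcing
$\mathbb D$ is countable and atomless, hence equivalent to $\CC$. So
$\V[d]$ contains a filter $g$ which is $\mathbb D$-generic over $\V[w]$.
Then $(w,g)$ is $(\BB^M\times\mathbb D)$-generic over $M$. Since $\BB^M$
is atomless and is countable in $M[g]$, the model $M[g][w]$ is a Cohen
extension of $M[g]$.

On the other hand $M[g]\subseteq\V[d]$, so $w$ is generic over $M[g]$.
Therefore $M[g]$ contains a condition $p\in\PP$, a $\PP$-name $\dot x$ for
a real, given by countably many maximal antichains, and a code of a Borel
map $h$, such that in $M[g]$
$$p\Vdash\text{``$\dot x$ is a Cohen real and $\dot a=h(\dot x)$''.}$$
This property of $(p,\dot x,h)$ is persistent. For the equality, this is
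because generic filters restrict to generic filters. The assertion that
$p$ forces $\dot x$ to be Cohen is $\Pi^1_1$. Indeed, it says that for
every $q\le p$ and every nowhere dense tree $U$, the condition $q$ is
compatible with a member of one of the antichains which puts an initial
segment of $\dot x$ outside $U$.

By reflection, such a triple exists in $\V$. There $p$ forces
$\V[\dot G]=\V[\dot a]=\V[\dot x]$. Apply homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}, Cohen case]
Put $c=\gamma(a)$. If $\V[a]=\V[c]$, we have (I). Otherwise
$\V[a]=\V[c][z]$ with $z$ generic over $\V[c]$. By Lemma~\ref{lose},
$\V[z]\ne\V[a]$. Applying the hypothesis again, now to $b=z$, we find in
$\V[c,z]$ a real generic over $\V[z]$. Let $w_0,w_1$ be given by
Lemma~\ref{double}. Then $w=w_0$ and $d=\gamma(w_1)$ satisfy the
hypothesis of Lemma~\ref{commute}, and (I) follows.
\end{proof}

\section{Maharam case}\label{mah}

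Suppose now that, in $\V$, the ideal $I$ is the null ideal of a continuous
submeasure $\psi$. Exhaustivity on clopen sets is a $\Pi^1_1$ property.
So by Lemma~\ref{ext}, $\psi$ has a canonical extension to the Borel sets
of every model. The value $\psi(B)$ is absolute, because $B$ agrees with a
clopen set outside an open set of arbitrarily small submeasure. By
reflection, $I$ is the null ideal of $\psi$ in all generic extensions.

Call a Borel set $B$ \emph{wide} if there is $\varepsilon>0$ such that
for every $n$ there are $n$ disjoint clopen sets $E$ with
$\psi(B\cap E)>\varepsilon$. This notion is absolute. The theorem of
Kalton and Roberts \cite{KR} states that if a submeasure on an algebra has
no $\varepsilon>0$ with arbitrarily many disjoint sets of value greater
than $\varepsilon$, then it is equivalent, in the
$\varepsilon$--$\delta$ sense, to a finitely additive measure.

Assume that some positive $B\in\V$ is not wide. Apply the theorem to
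$E\mapsto\psi(B\cap E)$ on the clopen sets. By Lemma~\ref{ext}, the
restriction of $\psi$ to $B$ has the same null sets as a finite Borel
measure. So $\BB$ is random forcing below $B$, and homogeneity gives (II).

We may therefore assume that all positive sets in $\V$ are wide. By
reflection the same holds in every generic extension. The next lemma is
related to the use of \cite{KR} in \cite{FZ}.

\begin{lemma}\label{guess}
Let $x\in\dn$, let $z$ be generic over $\V[x]$, and let $(m_j)\in\V$ be a
sequence of natural numbers. There is a sequence $(\sigma_j)\in\V[z]$,
$\sigma_j\in2^{m_j}$, such that $x\res m_j=\sigma_j$ for infinitely many
$j$.
\end{lemma}

\begin{proof}
We use a density argument over $\V[x]$. Let $B\in\V[x]$ be positive, and
let $2\varepsilon$ witness that it is wide, with $\varepsilon$ rational.
Choose a clopen $E$ with $\psi(B\sd E)<\varepsilon/2$. Then $E$ has
arbitrarily many disjoint clopen subsets of submeasure greater than
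$\varepsilon$. This fact concerns only clopen sets, so it holds in $\V$.
Choose in $\V$, for each $j$, disjoint clopen sets $E_{j,s}\subseteq E$,
$s\in2^{m_j}$, with $\psi(E_{j,s})>\varepsilon$. The set
$$B'=B\cap\limsup\nolimits_jE_{j,\,x\res m_j}$$
is coded in $\V[x]$, and $\psi(B')\ge\varepsilon/2$. If $z\in B'$, let
$\sigma_j$ be the unique $s$ with $z\in E_{j,s}$, or the zero string if
there is none. This sequence lies in $\V[z]$ and is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}, Maharam case]
Suppose that (III) fails, and let $x\in\dn$ satisfy
$\V\subsetneq\V[x]\subsetneq\V[a]$. Then $\V[a]=\V[x][z]$ with $z$ generic
over $\V[x]$. By Lemma~\ref{lose}, $x\notin\V[z]$. Hence $\V[a]=\V[z][w]$
with $w$ generic over $\V[z]$, and $x=f(w)$ for a Borel map $f$ coded in
$\V[z]$.

Work in $\V[z]$. The map $f$ has only countably many positive fibres. Let
$C$ be the complement of their union. Then $w\in C$, since
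$x\notin\V[z]$. The continuous submeasure
$B\mapsto\psi(C\cap f^{-1}(B))$ vanishes on points, so
$$\delta(m)=\max_{s\in2^m}\psi\bigl(C\cap f^{-1}([s])\bigr)$$
decreases to $0$. As $\V[z]$ is an $\omega^\omega$-bounding extension of
$\V$, there is a sequence $(m_j)\in\V$ with $\delta(m_j)\le2^{-j}$. For
every sequence $(\sigma_j)\in\V[z]$ with $\sigma_j\in2^{m_j}$, the set
$C\cap\limsup_jf^{-1}([\sigma_j])$ is null, so it does not contain $w$.
Thus $x\res m_j=\sigma_j$ for only finitely many $j$. This contradicts
Lemma~\ref{guess}, and the proof of Theorem~\ref{t3} is complete.
\end{proof}

\section{Problems}

The definition in Theorem~\ref{t2} is free of parameters when the reals of
the ground model are definable in the extension, as they are over $\LL$.
We have not removed this restriction.

\begin{problem}
Is there a homogeneous Borel ccc forcing which, over every model of ZFC,
adds a non-empty countable $\OD$ set of reals with no $\OD$ element?
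\end{problem}

\begin{problem}
Can a homogeneous Maharam algebra add such a set over $\LL$ with a
$\Pi^1_2$ definition?
\end{problem}

\begin{problem}
Does alternative (III) of Theorem~\ref{t3} occur for an atomless
homogeneous Suslin ccc forcing?
\end{problem}

\end{document}
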